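\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propos}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\alpl}{\mathrm{AL}_p\mathrm{L}}
\newcommand{\tgfree}{T_G^{\mathrm{free}}}

\begin{document}

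\title{Almost equivariant partitions and amenable group actions on $L_p$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scielzo extended the Rokhlin lemma of Ornstein and Weiss to non-singular actions, and deduced that the free actions of a countable amenable group on atomless $L_p$ lattices form a stable model companion with quantifier elimination. We give short proofs of both theorems from a single random partition indexed by a F\o lner set. The towers are preimages of tiles, and the model companion is obtained by gluing the conjugates of one lattice embedding. The second proof uses no towers, no tiling of the group and no representation of the action by point transformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rokhlin lemma fills almost all of a probability space with finitely many disjoint consecutive images of one set under an aperiodic transformation. Ornstein and Weiss \cite[II.\S2, Theorem~5]{OW87} proved its analogue for free measure-preserving actions of a countable amenable group $G$, with intervals of integers replaced by tiles of $G$. Scielzo \cite[Theorem~2.16]{Sci24} then treated non-singular actions, for which it takes additional work to keep the boundaries of the towers small.

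To state his result, call a finite collection $\cT$ of non-empty finite subsets of $G$ a \emph{tiling family} if there are sets $C_T\subseteq G$ such that $(Tc : T\in\cT,\ c\in C_T)$ is a partition of $G$. For finite $K,T\subseteq G$, put $\partial_KT=K^{-1}T\cap K^{-1}(G\setminus T)$, and call $T$ \emph{$(K,\varepsilon)$-invariant} if $|\partial_KT|<\varepsilon|T|$. A measurable action on $(X,\mathcal F,\mu)$ is \emph{non-singular} if it preserves null sets. It is \emph{setwise free} if, for each $g\neq1_G$, every set of positive measure has a measurable subset $B$ with $\mu(B\sd gB)>0$.

\begin{theo}[decomposition of non-singular actions]\label{thm:towers}
Let a countable amenable group $G$ act non-singularly and setwise freely on a probability space $(X,\mathcal F,\mu)$. Let $K\subseteq G$ be finite, let $\varepsilon>0$, and let $\cT$ be a tiling family of $(K,\varepsilon)$-invariant sets. Then there are $W_T\in\mathcal F$, for $T\in\cT$, such that the sets $tW_T$ with $t\in T\in\cT$ are pairwise disjoint and
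\[
\mu\Bigl(X\setminus\bigcup_{T\in\cT}TW_T\Bigr)+\sum_{T\in\cT}\mu\bigl((\partial_KT)W_T\bigr)<\varepsilon .
\]
\end{theo}

This is slightly stronger than the statement in \cite{Sci24}, which requires $(K,\delta)$-invariance for some $\delta<\varepsilon^3/250$. With $K=\{1_G\}$ it applies to every tiling family.

Our first aim is a direct proof of Theorem~\ref{thm:towers}, given in Section~\ref{sec:ns}. We produce a map $\phi\colon X\to G$ satisfying $\phi(sx)=s\phi(x)$ for finitely many prescribed $s$ and most $x$, and pull the tiling back along $\phi$. This replaces the approximate multicovers, the removal of bad towers and the recursive resolution of overlaps in \cite{Sci24}.

The map is obtained by labelling points at random and letting each point choose the least label in a F\o lner set around it. This device is not ours. It is Broder's min-wise sampling \cite{Bro97}, and Elek and Tim\'ar \cite[Lemma~2.2]{ET24} use it to partition uniformly amenable Borel graphs into finite pieces, of unprescribed shapes. Lemma~\ref{lem:random} is their argument, carried out in a measure algebra and keeping track of the position of the least label. That position is uniformly distributed, which is what controls the boundaries.

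Our second and main aim concerns \emph{$G$-$L_p$ lattices}, that is, real Banach lattices $L^p(X,\mathcal F,\mu)$ with an action of $G$ by isometric lattice automorphisms, where $1\leqslant p<\infty$ is fixed. Let $T_G$ be the continuous theory of the non-zero atomless ones, and let $\tgfree$ be its extension by the freeness axioms of \cite{Sci24}, recalled in Section~\ref{sec:mt}.

\begin{theo}[{\cite[Theorems~4.7, 4.9, 4.10 and 4.12]{Sci24}}]\label{thm:main}
Let $G$ be a countable amenable group. Then $\tgfree$ is the model companion of $T_G$, has quantifier elimination, and is stable. Moreover, $A$ is forking-independent of $B$ over $C$ if and only if $GA$ is forking-independent of $GB$ over $GC$ in the underlying $L_p$ lattice.
\end{theo}

The case $G=\mathbb Z$ is in \cite{Sci23}. For measure-preserving actions of amenable groups on probability algebras, the model companion is due to Berenstein and Henson; see \cite{Gir19} and the introduction of \cite{Iba26}.

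The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{Sci24}. It represents the action by non-singular transformations, obtains invariant tiles from the theorem of Downarowicz, Huczek and Zhang \cite{DHZ19}, builds towers, and compares lattice terms level by level. We need none of these steps. We start from a lattice embedding $j$ that ignores the group, and use its conjugate $hjh^{-1}$ on the piece $\{\phi=h\}$. The result is again a lattice embedding, and it is almost equivariant because $\phi$ is. On the band disjoint from the base model, where there is no partition, we average over the F\o lner set. The whole construction is formula \eqref{eq:J}.

Gluing conjugates along Rokhlin projections is familiar from actions of finite and compact groups on C*-algebras, see for instance \cite{GS16,GL18}, and the average is the usual passage from F\o lner sets to almost invariant vectors. Our contribution is to observe that these two operations, together with the random partition, suffice for Theorem~\ref{thm:main}.

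No result of \cite{Sci24} or \cite{ET24} is assumed. Apart from general continuous logic \cite{BBHU08,BU10}, we quote only standard facts about $L_p$ lattices without a group action. They are stated in Section~\ref{sec:lattices}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:mt}.

\section{Non-singular actions of amenable groups}\label{sec:ns}

Throughout, $G$ is a countable group. We use amenability in F\o lner's form: for every finite $S\subseteq G$ and $\eta>0$ there is a non-empty finite $H\subseteq G$ with $\sum_{s\in S}|H\sd sH|<\eta|H|$.

\subsection{Almost equivariant partitions}

Let $\alg$ be the measure algebra of a probability space, and let $G$ act on $\alg$ by Boolean automorphisms, not necessarily preserving the measure. A \emph{partition} is a disjoint family in $\alg$ with supremum $1$; its members may be zero. A \emph{finite measure} on $\alg$ is any countably additive map $\alg\to[0,\infty)$.

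\begin{defin}
The action on $\alg$ is \emph{free} if for all $g\neq1_G$ and $a\neq0$ there is a non-zero $b\subseteq a$ with $b\cap gb=0$.
\end{defin}

A setwise free non-singular action induces a free action on its measure algebra. Indeed, if $gb\neq b$, then one of $b\setminus gb$ and $b\setminus g^{-1}b$ is non-zero, and each is disjoint from its image under $g$.

\begin{defin}
Let $H\subseteq G$ be finite and let $(b_h)_{h\in H}$ be a partition. Put $b_g=0$ for $g\notin H$. The \emph{defect} of the partition at $s\in G$ is
\[
e_s=1\setminus\bigcup_{h\in H}\bigl(b_h\cap s^{-1}b_{sh}\bigr).
\]
\end{defin}

If the action comes from an action on $X$, and the fibres of $\phi\colon X\to H$ represent the $b_h$, then $e_s$ is the class of $\{x:\phi(sx)\neq s\phi(x)\}$.

\begin{lemma}[random partition]\label{lem:random}
Suppose that $G$ acts freely on $\alg$. Let $\mu$ be a finite measure on $\alg$, and let $H,S\subseteq G$ be finite with $H\neq\emptyset$. There is a random partition $(b_h)_{h\in H}$ such that, for all $h\in H$ and $s\in S$,
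\[
\Ex\,\mu(b_h)=\frac{\mu(1)}{|H|}
\qquad\text{and}\qquad
\Ex\,\mu(e_s)\leqslant\frac{|H\sd sH|}{|H|}\,\mu(1).
\]
\end{lemma}

\begin{proof}
Let $L=H\cup S^{-1}H$. By applying freeness once for each element of $L^{-1}L\setminus\{1_G\}$, we can shrink any non-zero element to a non-zero $a$ whose translates $la$, $l\in L$, are pairwise disjoint. A maximal disjoint family $(a_n)_n$ of such elements is therefore a partition, and it is countable.

Call \emph{cells} the non-zero elements of the form $d=\bigcap_{l\in L}la_{n(l)}$. They form a countable partition. For each cell the indices $n(l)$, $l\in L$, are distinct, by the choice of the $a_n$.

Choose independent labels $\xi_n$, uniformly distributed in $[0,1]$ and thus almost surely distinct. For $h\in F\subseteq L$, define
\[
b^F_h=\bigcup_n\Bigl(ha_n\setminus\bigcup\{la_m: l\in F,\ \xi_m<\xi_n\}\Bigr).
\]
Fix a cell $d$, and call \emph{winner} of $F$ the element $l\in F$ for which $\xi_{n(l)}$ is least. The winner is uniformly distributed in $F$. The cell is contained in $b^F_h$ if $h$ is the winner of $F$, and is disjoint from $b^F_h$ otherwise. Hence the elements $b_h=b^H_h$ form a partition, and $d\subseteq b_h$ with probability $1/|H|$.

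By definition, $s^{-1}b_{sh}=b_h^{s^{-1}H}$ for $h\in s^{-1}H$. So $d$ is disjoint from $e_s$ if $H$ and $s^{-1}H$ have the same winner, and is contained in $e_s$ otherwise. In the second case the winner of $H\cup s^{-1}H$ lies in $H\sd s^{-1}H$, an event of probability at most $|H\sd sH|/|H|$. Multiply these probabilities by $\mu(d)$ and sum over the cells.
\end{proof}

\subsection{Towers as preimages of tiles}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Put $\theta=\max_T|\partial_KT|/|T|<\varepsilon$, $\overline T=T\cup\partial_KT$, and $S=\bigcup_T\overline T\,T^{-1}$. Choose $H$ with $\sum_{s\in S}|H\sd sH|<(\varepsilon-\theta)|H|$, and let $D_T=\{c\in C_T:Tc\subseteq H\}$. As the tiles are disjoint,
\[
\sum_T|\partial_KT|\,|D_T|\leqslant\theta\sum_T|T|\,|D_T|\leqslant\theta|H|.
\]
For the partition of Lemma~\ref{lem:random}, the quantity
\begin{equation}\label{eq:cost}
\sum_{s\in S}\mu(e_s)+\sum_T\ \sum_{h\in(\partial_KT)D_T}\mu(b_h)
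\end{equation}
therefore has expectation less than $(\varepsilon-\theta)+\theta$. Fix an outcome for which it is less than $\varepsilon$, and a measurable $\phi\colon X\to H$ whose fibres represent the $b_h$. Set
\[
W_T=\bigcup_{c\in D_T}\bigl\{x\in X:\phi(gx)=gc\text{ for all }g\in\overline T\bigr\}.
\]

The map $\phi$ sends $tW_T$ into $tC_T$. The sets $tC_T$ with $t\in T\in\cT$ are pairwise disjoint, so the sets $tW_T$ are too. Likewise $\phi$ sends $(\partial_KT)W_T$ into $(\partial_KT)D_T$, so the second term of \eqref{eq:cost} bounds $\sum_T\mu((\partial_KT)W_T)$.

Finally, suppose that $\phi(sx)=s\phi(x)$ for all $s\in S$, and write $\phi(x)=tc$ with $t\in T\in\cT$ and $c\in C_T$. Then $\phi(gt^{-1}x)=gc$ for all $g\in\overline T$. In particular $Tc\subseteq H$, so $c\in D_T$ and $x\in tW_T$. Thus the first term of \eqref{eq:cost} bounds the measure of $X\setminus\bigcup_TTW_T$.
\end{proof}

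\section{Embeddings and supports in $L_p$ lattices}\label{sec:lattices}

An \emph{embedding} is a linear isometry preserving the lattice operations. It is \emph{over} $M$ if it fixes $M$ pointwise. An embedding between $G$-$L_p$ lattices need not commute with $G$; when it does, we call it a \emph{$G$-embedding}. Inclusions of $G$-$L_p$ lattices are always understood to be $G$-embeddings.

By Kakutani's theorem \cite[Theorem~2.7.1]{MN91}, closed vector sublattices of $L_p$ lattices are $L_p$ lattices, and every non-zero separable $L_p$ lattice is the $L^p$ space of a probability space. We write $\alpl$ for the theory of non-zero atomless $L_p$ lattices.

\begin{fact}[{\cite[Sections~3 and 4]{BBH11}}]\label{fact:alpl}
\leavevmode
\begin{enumerate}
\item The theory $\alpl$ has quantifier elimination, and $L^p[0,1]$ is its only separable model up to isomorphism.
\item It is stable, and its types over arbitrary sets are stationary.
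\end{enumerate}
\end{fact}

A separable $L^p(X)$ embeds in the separable model $L^p(X\times[0,1])$. Hence the first point has the following standard consequences.

\begin{fact}\label{fact:embed}
Let $N$ be a separable $L_p$ lattice and $U\models\alpl$. Then $N$ embeds in $U$. If $U$ is $\aleph_1$-saturated, every embedding of a closed vector sublattice of $N$ into $U$ extends to $N$.
\end{fact}

For $w\geqslant0$, let $v\restr w$ be the product of $v$ with the indicator of the support of $w$. The \emph{band} of $w$ consists of those $v$ with $v\restr w=v$. Since $v\restr w=\lim_n v\wedge nw$ for $v\geqslant0$, every embedding preserves the operation $\restr$.

Let $M$ be a non-zero separable $G$-$L_p$ lattice, presented as the $L^p$ space of a probability space with measure algebra $\alg$. Every $b\in\alg$ is the support of a positive element of $M$, and $\supp w_1\subseteq\supp w_2$ if and only if $w_1\restr w_2=w_1$. Therefore
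\[
g\supp w=\supp gw\qquad(w\geqslant0)
\]
defines an action of $G$ on $\alg$ by order automorphisms, that is, by Boolean automorphisms.

Now let $E\supseteq M$ be a $G$-$L_p$ lattice. For $v\in E$ and $b\in\alg$, put $v\restr b=v\restr w$, where $w\geqslant 0$ is any element of $M$ with support $b$. The choice of $w$ does not matter, since the relation $w_1\restr w_2=w_1$ passes from $M$ to $E$. Because embeddings preserve $\restr$, we have
\begin{equation}\label{eq:restr}
g(v\restr b)=gv\restr gb
\qquad\text{and}\qquad
j(v\restr b)=j(v)\restr b
\end{equation}
for every $g\in G$ and every embedding $j$ of $E$ over $M$.

If $b$ is the disjoint union of countably many $b_n$, then $\chi_b=\sum_n\chi_{b_n}$ is a norm-convergent disjoint sum in $M$, hence in $E$. So $v\restr b$ is the disjoint sum of the $v\restr b_n$, and $b\mapsto\norm{v\restr b}^p$ is a finite measure on $\alg$.

Lastly, we write $v'=v\restr1$ and $v''=v-v'$. This splits $E$ into two disjoint $G$-invariant closed sublattices, $E=E'\oplus E''$, where $M\subseteq E'$ and $E''$ consists of the elements disjoint from $M$.

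\section{Model theory of free $G$-$L_p$ lattices}\label{sec:mt}

The language of $T_G$ is that of Banach lattices with a function symbol for each $g\in G$. As usual, quantifiers range over balls. The theory $\tgfree$ consists of $T_G$ and, for each $g\neq1_G$, the axiom
\begin{equation}\label{eq:axiom}
\sup_x\,\inf_y\,\max\Bigl(\norm{(|y|-|x|)^+},\ \norm{\,|y|\wedge g|y|\,},\ \tfrac13\norm x-\norm y\Bigr)=0 .
\end{equation}

\subsection{The freeness axioms}

We write $u>0$ when $u\geqslant0$ and $u\neq0$. Following \cite{Sci24}, a $G$-$L_p$ lattice is \emph{functionally free} if, whenever $g\neq1_G$ and $u>0$, the band of $u$ contains some $v>0$ with $v\wedge gv=0$. For $M$ as in Section~\ref{sec:lattices}, this says exactly that the action on $\alg$ is free.

For amenable groups, the next lemma corresponds to \cite[Theorem~4.6]{Sci24}, and the first half of the proof is essentially the one given there. In the second half, a maximality argument going back to Frol\'ik \cite{Fro68} takes the place of the Rokhlin lemma.

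\begin{lemma}\label{lem:axioms}
A $G$-$L_p$ lattice satisfies the axioms \eqref{eq:axiom} if and only if it is functionally free.
\end{lemma}

\begin{proof}
Fix $g\neq1_G$. Assume \eqref{eq:axiom} and let $u>0$ have norm $1$. Take $y\geqslant0$ for which the three quantities in \eqref{eq:axiom}, with $x=u$, are less than $1/12$, and put $v=u\wedge(y-gy-g^{-1}y)^+$. Then $v\leqslant(y-gy)^+$ and $gv\leqslant(gy-y)^+$, so $v\wedge gv=0$. Also
\[
0\leqslant y-v\leqslant(y-u)^++(y\wedge gy)+(y\wedge g^{-1}y),
\]
so $\norm{y-v}<1/4<\norm y$ and $v\neq0$.

Conversely, assume functional freeness and let $u=|x|$. Increasing nets in $[0,u]$ converge in norm, so Zorn's lemma gives a maximal $z\in[0,u]$ with $z\wedge gz=0$. The supports of $g^{-1}z$, $z$ and $gz$ cover that of $u$. Otherwise there would be some $0<v\leqslant u$ disjoint from these three elements and from $gv$, and $z+v$ would contradict maximality. Hence one of the elements $y=u\restr g^iz$, with $i\in\{-1,0,1\}$, has norm at least $\norm u/3$. It satisfies $0\leqslant y\leqslant u$ and $y\wedge gy=0$.
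\end{proof}

\subsection{Gluing conjugate embeddings}

From now on $G$ is amenable.

\begin{propos}[equivariant embeddings]\label{prop:glue}
Let $M\preceq U$ be models of $\tgfree$, with $M$ separable and $U$ $\aleph_1$-saturated. Every separable $G$-$L_p$ lattice $N\supseteq M$ has a $G$-embedding into $U$ over $M$.
\end{propos}

\begin{proof}
Let $S\subseteq G$ be finite, let $V$ be a non-empty finite subset of the unit ball of $N$, and let $\varepsilon>0$. It suffices to find an embedding $J\colon N\to U$ over $M$ with
\begin{equation}\label{eq:goal}
\norm{J(sv)-sJ(v)}\leqslant4\varepsilon\qquad(s\in S,\ v\in V).
\end{equation}
Indeed, being a $G$-embedding over $M$ is expressed by countably many conditions on the images of a countable dense $G$-invariant subset of $N$. By \eqref{eq:goal}, any finitely many of them can be met with arbitrarily small error, and saturation then meets them all.

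Choose $H$ with $|V|\sum_{s\in S}|H\sd sH|<\varepsilon^p|H|$. By Lemma~\ref{lem:axioms}, $G$ acts freely on the measure algebra $\alg$ of $M$. Lemma~\ref{lem:random}, applied to $\mu(b)=\sum_{v\in V}\norm{v\restr b}^p$, yields a partition $(b_h)_{h\in H}$ with $\sum_{s\in S}\mu(e_s)<\varepsilon^p$. Thus
\begin{equation}\label{eq:small}
\norm{v\restr e_s}<\varepsilon
\qquad\text{and}\qquad
|H\sd sH|<\varepsilon^p|H|\qquad(s\in S,\ v\in V).
\end{equation}

By Fact~\ref{fact:embed}, $M\oplus_p\mathbb R$ embeds in $U$ over $M$, so there is some $d>0$ in $U''$. After applying the functional freeness of $U$ once for each element of $H^{-1}H\setminus\{1_G\}$, we may assume that the band $D$ of $d$ has pairwise disjoint translates $hD$, $h\in H$. As $D\models\alpl$, Fact~\ref{fact:embed} provides an embedding $N''\to D$. It also provides an embedding $N'\to U$ over $M$, whose image lies in $U'$ by \eqref{eq:restr}. Their sum is an embedding $j\colon N\to U$ over $M$.

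For each $h\in G$, the conjugate $j_h=hjh^{-1}$ is again an embedding over $M$. It satisfies $j_h(N'')\subseteq hD$ and $sj_h=j_{sh}s$. Define
\begin{equation}\label{eq:J}
J(v)=\sum_{h\in H}j_h(v\restr b_h)+|H|^{-1/p}\sum_{h\in H}j_h(v'').
\end{equation}
Each of the $2|H|$ summands is a linear lattice homomorphism in $v$. Their ranges are pairwise disjoint, since $j_h(v\restr b_h)=j_h(v)\restr b_h\in U'$ and $j_h(v'')\in hD\subseteq U''$. So $J$ is a linear lattice homomorphism, and
\[
\norm{J(v)}^p=\sum_{h\in H}\norm{v\restr b_h}^p+\norm{v''}^p=\norm v^p .
\]
For $v\in M$ we get $J(v)=\sum_hv\restr b_h=v$. Hence $J$ is an embedding over $M$.

To check \eqref{eq:goal}, fix $s\in S$ and $v\in V$, and apply the linear map $Js-sJ$ to each term of
\[
v=\sum_{h\in H}v\restr(b_h\cap s^{-1}b_{sh})\ +\ v\restr e_s\ +\ v''.
\]
If $x=v\restr(b_h\cap s^{-1}b_{sh})$, then $x=x\restr b_h$ and $sx=sx\restr b_{sh}$, so
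\[
J(sx)=j_{sh}(sx)=sj_h(x)=sJ(x).
\]
The term $v\restr e_s$ contributes at most $2\varepsilon$, by \eqref{eq:small} and because $Js$ and $sJ$ are isometries. Finally,
\[
J(sv'')-sJ(v'')=|H|^{-1/p}\Bigl(\sum_{h\in H\setminus sH}j_h(sv'')-\sum_{h\in sH\setminus H}j_h(sv'')\Bigr).
\]
Each of these two sums consists of fewer than $\varepsilon^p|H|$ pairwise disjoint elements of norm at most $1$. So $v''$ also contributes at most $2\varepsilon$.
\end{proof}

\begin{theo}[model companion]\label{thm:companion}
The theory $\tgfree$ is model complete, and every model of $T_G$ has a $G$-embedding into one of its models.
\end{theo}

\begin{proof}
Let $M_1\subseteq M_2$ be models of $\tgfree$, let $\psi$ be quantifier-free, let $\bar a$ be a finite tuple in $M_1$, and let $v\in M_2$. Take a separable $M\preceq M_1$ containing $\bar a$ and an $\aleph_1$-saturated $U\succeq M$. Proposition~\ref{prop:glue}, applied to the substructure of $M_2$ generated by $M$ and $v$, gives
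\[
\inf_{x\in M_1}\psi(x,\bar a)=\inf_{x\in U}\psi(x,\bar a)\leqslant\psi(v,\bar a).
\]
The same holds for finite tuples $x$ and $v$. So $M_1$ is existentially closed in $M_2$, and model completeness follows by Robinson's test.

Next let $M=L^p(G\times[0,1])$, with $G$ acting by left translation on the first coordinate. Restricting an element to a slice $\{h\}\times[0,1]$ shows that $M$ is functionally free, so $M\models\tgfree$. A separable $G$-$L_p$ lattice $N$ is contained in $M\oplus_pN$, which has a $G$-embedding into a model of $\tgfree$ by Proposition~\ref{prop:glue}. The non-separable case follows by compactness.
\end{proof}

\subsection{Quantifier elimination and stability}

What remains follows from Proposition~\ref{prop:glue} and the amalgamation of automorphisms over a stationary base. The latter is also used in \cite{Sci24}, where it is credited to Lascar; we include the argument. Types and forking independence in the sense of $\alpl$ will be denoted by $\tp_0$ and called \emph{lattice independence}.

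\begin{lemma}[independent copies]\label{lem:copy}
Let $M\preceq U$ be as in Proposition~\ref{prop:glue}, let $A$ be a substructure of $M$, and let $N\supseteq A$ be a separable $G$-$L_p$ lattice. There is a $G$-embedding of $N$ into $U$ over $A$ whose image is lattice independent of $M$ over $A$.
\end{lemma}

\begin{proof}
Place the lattices $M$ and $N$ in a monster model of $\alpl$, independently over $A$, and let $E$ be the closed vector sublattice they generate. Write $g_M$ and $g_N$ for the two actions of $g\in G$, and extend $g_M$ to an automorphism $\sigma$ of the monster model. The embedding $\sigma g_N^{-1}\colon N\to\sigma N$ fixes $A$ pointwise, and both $N$ and $\sigma N$ are independent of $M$ over $A$. By Fact~\ref{fact:alpl}, the map $\tau=\mathrm{id}_M\cup\sigma g_N^{-1}$ is elementary. Hence so is $g_M\cup g_N$, which is the restriction of $\tau^{-1}\sigma$ to $M\cup N$.

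It follows that $g_M\cup g_N$ extends uniquely to an automorphism of $E$. By uniqueness, these extensions form an action of $G$. Now apply Proposition~\ref{prop:glue} to $E\supseteq M$. The resulting embedding preserves $\tp_0(N/M)$, and hence independence.
\end{proof}

\begin{theo}\label{thm:qe}
The theory $\tgfree$ eliminates quantifiers and is complete.
\end{theo}

\begin{proof}
By the usual test \cite[Section~13]{BBHU08}, it suffices to show the following: if two models $M$ and $N$ share the substructure $A$ generated by a finite tuple $\bar a$, and $\psi$ is quantifier-free, then $\inf_x\psi(x,\bar a)$ has the same value in both. By the L\"owenheim--Skolem theorem we may take $M$ and $N$ separable. Lemma~\ref{lem:copy} gives a $G$-embedding of $N$ over $A$ into an elementary extension of $M$. So the value in $M$ is at most the value in $N$, and by symmetry they are equal. Completeness follows, since $\{0\}$ is a substructure of every model.
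\end{proof}

Let $\cU$ be a monster model of $\tgfree$. For a tuple $a$, write $Ga$ for $(ga)_{g\in G}$. Every term is equivalent to a lattice term in the translates of its variables, so by Theorem~\ref{thm:qe} the types $\tp(a/C)$ and $\tp_0(Ga/GC)$ determine each other.

\begin{theo}\label{thm:stable}
The theory $\tgfree$ is stable. For small $A,B,C\subseteq\cU$, the set $A$ is forking-independent of $B$ over $C$ if and only if $GA$ is lattice independent of $GB$ over $GC$.
\end{theo}

\begin{proof}
Let $\lambda=\lambda^{\aleph_0}$ be infinite. The stable theory $\alpl$ has at most $\lambda$ types of countable tuples over any set of size $\lambda$. By the preceding observation the same holds for $\tgfree$, which is therefore stable.

By finite character we may replace $A$ with a finite tuple $a$. Let $q((x_g)_{g\in G})$ be the unique non-forking extension of $\tp_0(Ga/GC)$ to $\cU$, and put $q^*(x)=q((gx)_{g\in G})$. We claim that $q^*$ is consistent. By local character, $q$ does not fork over the substructure $C_0$ generated by some countable subset of $C$. Any finite part of $q$ has its parameters in a separable $M\preceq\cU$ containing $C_0$. Apply Lemma~\ref{lem:copy}, over $C_0$, to the substructure generated by $C_0$ and $a$. If $\hat a$ is the image of $a$, then $G\hat a$ realises $q|_M$ by stationarity. This proves the claim.

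By quantifier elimination, $q^*$ determines a complete global type extending $\tp(a/C)$. It is invariant over $C$, because $q$ is invariant over $GC$. In a stable theory, a global type that is invariant over $C$ is the only global non-forking extension of its restriction to $C$. Hence $a$ is independent of $B$ over $C$ exactly when it realises $q^*|_{B\cup C}$. This means that $Ga$ realises $q|_{GB\cup GC}$, that is, that $Ga$ is lattice independent of $GB$ over $GC$.
\end{proof}

Theorems~\ref{thm:companion}, \ref{thm:qe} and \ref{thm:stable} together give Theorem~\ref{thm:main}.

\begin{obs}
Amenability is necessary in Theorem~\ref{thm:main}. Let $G$ be any countable group for which $\tgfree$ is the model companion of $T_G$. Lemma~\ref{lem:axioms} did not use amenability, so $M=L^p(G\times[0,1])$ is a model of $\tgfree$. It is then existentially closed in $M\oplus_pL^p[0,1]$, where $G$ acts trivially on the second summand, and so it has almost invariant unit vectors $v$. The functions $h\mapsto\norm{v(h,\cdot)}$ are almost invariant unit vectors of $\ell^p(G)$, and $G$ is amenable by Reiter's criterion. This does not settle \cite[Question~4.13]{Sci24}, which asks whether $T_G$ has some model companion for non-amenable $G$.
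\end{obs}

\end{document}
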